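\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\bproof}{\noindent{\bf Proof: }}
\newcommand{\eproof}{\hfill $\blacksquare$\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}

\title{Maximal sparse subgraphs bound the generic rigidity rank
in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph $d$-sparse if no set of $n\geq d$ vertices spans more than
$dn-\binom{d+1}{2}$ edges. Guler and Jackson, extending a theorem of Cheng
and Sitharam for $d=3$, proved that when $d\leq 11$ the rank of the generic
$d$-dimensional rigidity matroid of a graph is at most the number of edges
in any of its maximal $d$-sparse subgraphs. They conjectured that the
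restriction on $d$ is unnecessary. We give a short proof of their theorem
which works for every $d$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph and $d$ a positive integer. A map
$p:V\to\R^d$ turns $G$ into a {\em bar-and-joint framework} $(G,p)$. The
framework is {\em rigid} if its points cannot be moved continuously, with
all edge lengths fixed, so as to change the distance between two of them.
We consider only {\em generic} maps $p$, meaning that the $d|V|$
coordinates of the points are algebraically independent over $\Q$.

The {\em rigidity matrix} of $(G,p)$ has a row for each edge and $d$
columns for each vertex. The row of $uv$ contains $p(u)-p(v)$ in the
columns of $u$, $p(v)-p(u)$ in the columns of $v$, and zeros elsewhere. Its
row matroid is the same for all generic $p$ and is called the
{\em $d$-dimensional rigidity matroid} of $G$. We write $r_d(A)$ for the
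rank of $A\subseteq E$, and put $r_d(G)=r_d(E)$. When $|V|\geq d+1$, a
generic framework is rigid exactly when $r_d(G)=d|V|-\binom{d+1}{2}$; see
\cite{W} for this and further background. The only result from rigidity
theory needed for our main theorem is Maxwell's bound \cite{M}: if
$X\subseteq V$, $|X|\geq d$, and every edge of $A$ has both ends in $X$,
then
\begin{equation}\label{maxwell}
r_d(A)\leq d|X|-\binom{d+1}{2}.
\end{equation}

A graph is {\em $d$-sparse} if every set $X$ of at least $d$ vertices spans
at most $d|X|-\binom{d+1}{2}$ edges. (This is automatic when $|X|=d$ or
$d+1$.) By (\ref{maxwell}), independent edge sets are $d$-sparse. The
converse is easy for $d=1$, and for $d=2$ it is the theorem of
Pollaczek-Geiringer \cite{PG} and Laman \cite{L}. In these dimensions,
therefore, each maximal $d$-sparse subgraph of $G$ has exactly $r_d(G)$
edges.

For $d\geq 3$ the converse fails, and two maximal $d$-sparse subgraphs may
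differ in size. Answering a question of Jord\'an, Cheng and Sitharam
\cite{CS} proved that for $d=3$ each of them still has at least $r_d(G)$
edges. Guler and Jackson \cite{GJ} obtained the same conclusion for
$d\leq 11$ and conjectured it for all $d$. Both proofs cover the sparse
subgraph by its critical components and look for a component whose shared
edges are so few that they must be independent. In \cite{GJ} this takes a
system of inequalities for the shared vertex sets of each size, together
with a lower bound from \cite{GGJN} on the size of a non-rigid circuit.

Our aim is to give a simpler proof, which also establishes the conjecture
(Theorem \ref{main}). The new step is to examine a dependency among the
rows of the rigidity matrix at a single vertex, where it becomes a linear
dependency among generic points. We then need to bound only the number of
shared vertices, and no information about circuits is required.

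\section{Sparse subgraphs}

Throughout this section $H=(V,F)$ is a $d$-sparse graph, and $i(X)$ is the
number of its edges with both ends in $X$. A set $X\subseteq V$ is
{\em critical} if $|X|\geq d$ and $i(X)=d|X|-\binom{d+1}{2}$. A
{\em critical component} of $H$ is an inclusionwise maximal critical set.
We start with a standard observation, which is also used in \cite{CS,GJ}.

\begin{lemma}\label{thin}
Two distinct critical components $X,Y$ of $H$ share fewer than $d$
vertices.
\end{lemma}
\bproof
If $|X\cap Y|\geq d$, then sparsity applies to $X\cap Y$ and gives
\[
i(X\cup Y)\geq i(X)+i(Y)-i(X\cap Y)\geq d|X\cup Y|-\binom{d+1}{2}.
\]
So $X\cup Y$ is critical, contrary to the maximality of $X$ and $Y$.
\eproof

For a non-empty family $\X$ of subsets of $V$, let $V(\X)$ be its union and
let $\X_v=\{X\in\X:v\in X\}$. The {\em overlap} of $\X$ is
\[
\sigma(\X)=\sum_{X\in\X}|X|-|V(\X)|=\sum_{v\in V(\X)}(|\X_v|-1).
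\]
The next lemma is a slightly weaker form of one of the inequalities in
\cite[Lemma 2.3(c)]{GJ}. As in \cite{CS,GJ}, we compare $\X$ with its
subfamilies $\X_v$, but for this form a single induction suffices.

\begin{lemma}\label{overlap}
Every non-empty family $\X$ of critical components of $H$ satisfies
$\sigma(\X)\leq d(|\X|-1)$.
\end{lemma}
\bproof
Put $\delta(\X)=\sigma(\X)-d(|\X|-1)$. We show that $\delta(\X)\leq 0$ by
induction on $|\X|$. This is clear when $|\X|=1$, so assume $|\X|\geq 2$.

Let $U=V(\X)$. For distinct $u,v\in U$ put
$c(u,v)=\max\{0,|\X_u\cap\X_v|-1\}$, and let $C$ be the sum of $c(u,v)$
over all unordered pairs. An edge $uv$ inside $U$ lies in at most
$1+c(u,v)$ members of $\X$. As these members are critical and $H$ is
$d$-sparse,
\begin{equation}\label{edges}
C\geq \sum_{X\in\X}i(X)-i(U)\geq d\,\sigma(\X)-\binom{d+1}{2}(|\X|-1).
\end{equation}
For each $v\in U$, the definition of overlap gives
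$\sigma(\X_v)=|\X_v|-1+\sum_{u\neq v}c(u,v)$, and hence
\[
\delta(\X_v)=\sum_{u\neq v}c(u,v)-(d-1)(|\X_v|-1).
\]
Summing over $v$ and using (\ref{edges}), we find that
\[
\sum_{v\in U}\delta(\X_v)=2C-(d-1)\sigma(\X)\geq (d+1)\,\delta(\X).
\]
Let $W$ be the intersection of the members of $\X$. If $v\in W$ then
$\X_v=\X$, and if $v\in U\setminus W$ then $\delta(\X_v)\leq 0$ by
induction. Thus $|W|\,\delta(\X)\geq(d+1)\,\delta(\X)$. Since $|W|<d$ by
Lemma \ref{thin}, it follows that $\delta(\X)\leq 0$.
\eproof

\section{Main result}

Fix a generic map $p:V\to\R^d$. For $X\subseteq V$, let
\[
L(X)=\Bigl\{\lambda\in\R^V:\ \lambda(u)=0\mbox{ for all }u\notin X,\quad
\sum_{u\in V}\lambda(u)p(u)=0\Bigr\}
\]
be the space of linear dependencies among the points of $X$. The following
lemma is a linear version of part of Whiteley's theorem on liftings of
generic pictures \cite{Wscene}, and related statements occur in coding
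theory \cite{BGM}. We prove it directly by counting parameters.

\begin{lemma}\label{points}
Let $\X$ be a family of subsets of $V$ such that
$\sigma(\Y)\leq d(|\Y|-1)$ for every non-empty $\Y\subseteq\X$. Then the
sum of the spaces $L(X)$, $X\in\X$, is direct.
\end{lemma}
\bproof
Suppose not. Take a smallest non-empty subfamily
$\Y=\{X_1,\ldots,X_k\}$ for which there are non-zero vectors
$\lambda_j\in L(X_j)$ with $\lambda_1+\cdots+\lambda_k=0$. Then
$\lambda_1,\ldots,\lambda_{k-1}$ are linearly independent, since a relation
among them would give a smaller subfamily.

At each $v\in V(\Y)$, the $|\Y_v|$ entries $\lambda_j(v)$ with $v\in X_j$
sum to zero. Discarding one of them at each $v$ leaves a list of
$\sigma(\Y)$ entries, of which every entry of every $\lambda_j$ is an
integer linear combination. Some entry in the list is non-zero, and after
scaling all the $\lambda_j$ by a common factor we may assume that it equals
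$1$. The field $K$ generated by the entries of the $\lambda_j$ then has
transcendence degree at most $\sigma(\Y)-1$ over $\Q$.

The equations $\sum_u\lambda_j(u)p(u)=0$, $1\leq j\leq k-1$, have a
coefficient matrix of rank $k-1$ over $K$. So they express $k-1$ of the
points $p(u)$ as $K$-linear combinations of the others. All $d|V|$
coordinates of $p$ therefore lie in a field generated over $K$ by
$d(|V|-k+1)$ elements. Since $p$ is generic,
\[
d|V|\leq\sigma(\Y)-1+d(|V|-k+1).
\]
This gives $\sigma(\Y)>d(k-1)$, a contradiction.
\eproof

A {\em stress} of a graph $H=(V,F)$ is a linear dependency among the rows
of the rigidity matrix of $(H,p)$, that is, a vector $\omega\in\R^F$ such
that
\begin{equation}\label{stress}
\sum_{u:\,uv\in F}\omega(uv)\bigl(p(v)-p(u)\bigr)=0
\qquad\mbox{for all }v\in V.
\end{equation}
The stresses which vanish outside a set $A\subseteq F$ form a space $S(A)$
of dimension $|A|-r_d(A)$.

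\begin{lemma}\label{direct}
Let $H=(V,F)$ be a $d$-sparse graph with critical components
$X_1,\ldots,X_m$, and let $F_j$ be the set of edges of $H$ inside $X_j$.
Then the sum of the subspaces $S(F_j)$ of $S(F)$ is direct. In particular,
\begin{equation}\label{nullity}
\sum_{j=1}^m\bigl(|F_j|-r_d(F_j)\bigr)\leq |F|-r_d(F).
\end{equation}
\end{lemma}
\bproof
Suppose that $\omega_j\in S(F_j)$ and $\omega_1+\cdots+\omega_m=0$. Fix
$v\in V$ and put
\[
\lambda_j=\sum_{u:\,uv\in F}\omega_j(uv)(\chi_v-\chi_u),
\]
where $\chi_u\in\R^V$ is the unit vector of $u$. Since $\omega_j$ vanishes
outside $F_j$, the vector $\lambda_j$ vanishes outside $X_j$, and so
$\lambda_j\in L(X_j)$ by (\ref{stress}). Also
$\lambda_1+\cdots+\lambda_m=0$. Lemmas \ref{overlap} and \ref{points} imply
that every $\lambda_j$ is zero. Hence $\omega_j(uv)=-\lambda_j(u)=0$ for
every edge $uv$ at $v$. As $v$ was arbitrary, every $\omega_j$ is zero.
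\eproof

For $d=3$, inequality (\ref{nullity}) is equivalent to the
inclusion--exclusion bound that Cheng and Sitharam \cite{CS} obtain for the
critical components. We deduce the theorem from it as they do.

\begin{theorem}\label{main}
Let $d\geq 1$, and let $H=(V,F)$ be a maximal $d$-sparse subgraph of a
graph $G=(V,E)$. Then $r_d(G)\leq|F|$.
\end{theorem}
\bproof
Define $X_j$ and $F_j$ as in Lemma \ref{direct}, and let $E_j$ be the set
of edges of $G$ inside $X_j$. If $e\in E\setminus F$, then $H+e$ is not
$d$-sparse, so some critical set of $H$ contains both ends of $e$. Hence
$E=F\cup E_1\cup\cdots\cup E_m$.

By (\ref{maxwell}) and the criticality of $X_j$ we have
$r_d(E_j)\leq|F_j|$. Adding $E_j$ to an edge set which contains $F_j$
therefore raises its rank by at most
$r_d(E_j)-r_d(F_j)\leq|F_j|-r_d(F_j)$. We add $E_1,\ldots,E_m$ to $F$ in
turn and apply (\ref{nullity}) to obtain
\[
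r_d(G)\leq r_d(F)+\sum_{j=1}^m\bigl(|F_j|-r_d(F_j)\bigr)\leq|F|,
\]
as required.
\eproof

A $d$-sparse graph on $n\geq d$ vertices has at most $dn-\binom{d+1}{2}$
edges, so the theorem yields the following necessary condition for
rigidity.

\begin{cor}
Let $d\geq 1$. If a graph on $n\geq d+1$ vertices is generically rigid in
$\R^d$, then all its maximal $d$-sparse subgraphs have exactly
$dn-\binom{d+1}{2}$ edges. \hfill$\blacksquare$
\end{cor}

\section{Closing remarks}

1. Guler and Jackson \cite{GJ} define $s_d^*(G)$ to be the least size of a
maximal $d$-sparse subgraph of a supergraph of $G$. Rank does not decrease
when edges are added, so Theorem \ref{main} gives $r_d(G)\leq s_d^*(G)$ for
all $d$. Their polynomial-time upper bound on $r_d(G)$, obtained by building
a maximal $d$-sparse subgraph greedily, likewise becomes valid in every
fixed dimension.

\medskip\noindent
2. The proof also applies to Kalai's $d$-hyperconnectivity matroid
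\cite{K}. There $V$ is ordered, and the row of an edge $uv$ with $u<v$
contains $p(v)$ in the columns of $u$ and $-p(u)$ in the columns of $v$.
The bound (\ref{maxwell}) still holds, and (\ref{stress}) is replaced by
$\sum_u\pm\,\omega(uv)p(u)=0$, where the signs depend only on the order. In
Lemma \ref{direct} one takes
$\lambda_j=\sum_u\pm\,\omega_j(uv)\chi_u$, and the rest is unchanged.

\medskip\noindent
3. It was suggested in \cite{GJ} that the conjecture might be proved by
ordering the critical components so that the vertex pairs which each one
shares with its predecessors form an independent set in the rigidity
matroid. Our argument needs no such ordering, and does not decide whether
one always exists.

\begin{thebibliography}{99}

\bibitem{BGM} J. Brakensiek, S. Gopi and V. Makam, Generic Reed--Solomon
codes achieve list-decoding capacity, arXiv:2206.05256.

\bibitem{CS} J. Cheng and M. Sitharam, Maxwell-independence: a new rank
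estimate for the 3-dimensional generic rigidity matroid, arXiv:1010.4052.

\bibitem{GGJN} G. Grasegger, H. Guler, B. Jackson and A. Nixon, Flexible
circuits in the $d$-dimensional rigidity matroid, {\em J. Graph Theory} 100
(2022), 315--330.

\bibitem{GJ} H. Guler and B. Jackson, A necessary condition for generic
rigidity of bar-and-joint frameworks in $d$-space, arXiv:1104.4415.

\bibitem{K} G. Kalai, Hyperconnectivity of graphs, {\em Graphs Combin.} 1
(1985), 65--79.

\bibitem{L} G. Laman, On graphs and rigidity of plane skeletal structures,
{\em J. Engrg. Math.} 4 (1970), 331--340.

\bibitem{M} J. C. Maxwell, On the calculation of the equilibrium and
stiffness of frames, {\em Philos. Mag.} 27 (1864), 294--299.

\bibitem{PG} H. Pollaczek-Geiringer, \"Uber die Gliederung ebener
Fachwerke, {\em Z. Angew. Math. Mech.} 7 (1927), 58--72.

\bibitem{Wscene} W. Whiteley, A matroid on hypergraphs, with applications
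in scene analysis and geometry, {\em Discrete Comput. Geom.} 4 (1989),
75--95.

\bibitem{W} W. Whiteley, Some matroids from discrete applied geometry, in
{\em Matroid Theory}, Contemp. Math. 197, Amer. Math. Soc., 1996, 171--311.

\end{thebibliography}

\end{document}
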